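\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\SF}{\mathscr F}
\newcommand{\un}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Set-valued duals up to the covering time]{Couplings of diffusions with set-valued dual processes up to the covering time}
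\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an elliptic diffusion $X$ on a closed Riemannian manifold $M$, we construct a set-valued process $D$, defined for all times, and couple it with $X$ so that $X_t$ is at equilibrium in $D_t$ given the past of $D$. The process $D$ continues the stochastic mean curvature flow of Coulibaly-Pasquier and Miclo through its singularities. The synchronous, free and mirror couplings of Arnaudon, Coulibaly-Pasquier and Miclo extend to all times, with no hypothesis on the skeleton. We also show that their hypothesis, conjectured to hold always, can fail. The dual process can start from any point and covers $M$ in finite time. The covering time is a strong stationary time, and we bound it by the isoperimetric profile, with equality on spheres.
\end{abstract}
\maketitle

\section{Introduction and main results}

Intertwining entered the theory of Markov processes with the proof by Rogers and Pitman \cite{RP} of Pitman's $2M-X$ theorem \cite{Pi}. Two semigroups are intertwined through a Markov kernel $\Lambda$ when $Q_t\Lambda=\Lambda P_t$. For finite chains, Diaconis and Fill \cite{DF} turned this identity into a coupling of the \textbf{primal process} $X$ with the \textbf{dual process} $D$, in which $X$ is Markovian in the joint filtration and
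\[
\cL(X_t\,|\,D_{[0,t]})=\Lambda(D_t,\cdot).
\]
Suppose that $D_t$ is a set and that $\Lambda(D_t,\cdot)$ is the invariant law $\mu$ conditioned on it. Then the time $\tau$ at which $D$ covers the state space is a \textbf{strong stationary time}: $X_\tau$ has law $\mu$ and is independent of $\tau$. Such a time gives an exact sample of $\mu$, and it bounds the separation discrepancy:
\[
\operatorname{ess\,sup}\Big(1-\frac{d\cL(X_t)}{d\mu}\Big)\le \PP[\tau>t].
\]

One-dimensional diffusions were treated in \cite{FL,Mi}. On a manifold, Coulibaly-Pasquier and Miclo \cite{CM} identified the dual as a stochastic mean curvature flow, defined while the boundary stays regular. Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM} coupled it with Brownian motion in several ways, and so settled part of the coupling conjecture \cite[Conjecture~6]{CM}. Their couplings stop before the first singularity. The synchronous and mirror couplings \cite[Theorems 3.5 and 4.3]{ACM} also require the skeleton of $D_t$ to satisfy \cite[Assumption 3.1]{ACM}, which they conjecture to hold always.

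Later progress has relied on symmetry. The flow has infinite lifetime for planar convex sets with enough dihedral symmetry \cite{ACM2}. Strong stationary times were obtained on spheres, rotationally symmetric manifolds and harmonic manifolds \cite{ACM3,ACM4,BC}, where $D_t$ is a ball; see also \cite{Co}. B\'en\'efice and Coulibaly-Pasquier \cite{BC} single out what is missing in general: the dual must start from a point, and it must be absorbed at $M$ in finite time. In flat space, pathwise viscosity solutions \cite{LS} provide a global level-set flow, and the effect of the noise on fattening was studied for particular configurations in \cite{DLN,SY}. We do not use that theory.

\medskip
We now fix the setting. Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ and diameter $R$. Let $L=\frac12\Delta+b$, with $b$ a smooth vector field; every smooth elliptic diffusion generator has this form for some metric. Let $\mu$ be the invariant probability, $L^*=\frac12\Delta+b^*$ the adjoint of $L$ in $L^2(\mu)$, and $P_t,P_t^*$ their semigroups. Divergences are taken with respect to $\mu$, so that $\Delta_\mu:=\dv\n=L+L^*$. Functions are identified with measures through $\mu$. We write $\la\cdot,\cdot\ra$ for the duality pairing, $\|\cdot\|$ for the norm of $L^2(\mu)$, and a dot for the metric. The curvature constant $K\ge0$ is defined in Appendix~\ref{appA}.

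Let $\cD$ be the space of Borel sets modulo null sets, with the distance $\mu(D\triangle D')$, and let $\cD_+=\{D:\mu(D)>0\}$. For $D\in\cD_+$ put $\Lambda(D,\cdot)=\mu(\cdot\,|D)$. The total variation $|\n\un_D|$ is the perimeter measure of $D$. We set
\[
\partial D=\supp\un_D\cap\supp\un_{M\setminus D},\qquad \rho_D=R\wedge\dist(\cdot,\supp\un_{M\setminus D}).
\]
For a process $(D_t)$ we abbreviate
\[
\chi_t=\un_{D_t},\quad V_t=\mu(D_t),\quad \s_t=|\n\chi_t|,\quad \rho_t=\rho_{D_t},\quad \tau=\inf\{t:D_t=M\}.
\]

\begin{definition}\label{def}
Two continuous processes $X$ in $M$ and $D$ in $\cD_+$ are \emph{intertwined} if $X$ is an $L$-diffusion in a filtration to which $D$ is adapted, and $\cL(X_T|\SF^D_T)=\Lambda(D_T,\cdot)$ for every bounded $\SF^D$-stopping time $T$.
\end{definition}

Unlike in \cite[Definition 1.1]{ACM}, there is no lifetime. Continuity is in measure and not in the Hausdorff distance, since a connected component may disappear.

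Our main results are Theorems \ref{flow}, \ref{coupling}, \ref{pitman}, \ref{local} and \ref{sst}. Theorem~\ref{flow} shows that
\begin{equation}\label{spde}
d\chi_t=L^*\chi_t\,dt+|\n\chi_t|\,dW_t
\end{equation}
has a unique global set-valued solution, from any initial set. Conditioned to cover $M$, this solution is the dual process. Theorem~\ref{coupling} intertwines it with $X$ for all times, with a prescribed correlation between $X$ and $W$. Theorem~\ref{pitman} shows that the synchronous and mirror correlations are allowed. In particular the coupling conjecture holds on closed manifolds, in the sense of Definition~\ref{def}, with no restriction on time. Theorem~\ref{local} recovers the local time equations of \cite{ACM} before the first singularity, without Assumption~3.1. That assumption is false in general (Proposition~\ref{counter}). Finally, Theorem~\ref{sst} starts the dual from any point and gives a strong stationary time with
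\begin{equation}\label{mean}
\EE[\tau]\le 2\int_0^1\frac{v(1-v)}{\cI(v)^2}\,dv<\infty,
\end{equation}
where $\cI(v)=\inf\{|\n\un_D|(M):\mu(D)=v\}$ is the isoperimetric profile. For Brownian motion with $\Ric\ge d-1$, this time is stochastically smaller than the sharp strong stationary time of the sphere.

As in \cite{ACM}, the couplings are limits in law, and we do not prove that they are unique. On noncompact manifolds we obtain only the local statement of Remark~\ref{noncompact}.

\section{Intertwined dual processes: existence for all times}

Let $W$ be a real Brownian motion under $\PP$. A \emph{solution} of \eqref{spde} is a continuous adapted $\cD$-valued process such that $\int_0^t\s_s(M)^2ds<\infty$ and, for all smooth $f$,
\begin{equation}\label{weak}
\la\chi_t,f\ra=\la\chi_0,f\ra+\int_0^t\la\chi_s,Lf\ra\,ds+\int_0^t\la\s_s,f\ra\,dW_s .
\end{equation}
Suppose that a regular boundary, with outward normal $\nu$ and mean curvature $h$, moves along $\nu$ by $dW_t-(\frac12h+b^*\cdot\nu)\,dt$. It\^o's and Stokes' formulas then give \eqref{weak}. For $b=0$ this is \cite[Proposition 2.9]{ACM}, where the sign of $W$ is the opposite. We call such solutions \emph{classical}.

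We build a solution from the evolving sets of Morris and Peres \cite{MP}, which here are the thresholding scheme of \cite{MBO} with a random threshold. Let $\Phi$ and $\varphi$ be the standard Gaussian distribution function and density. For a step $\delta>0$, put $t_n=n\delta$, $D_0^\delta=D_0$ and
\[
D^\delta_{n+1}=\{P^*_\delta\un_{D_n^\delta}>U_n\},\qquad U_n=\Phi\big((W_{t_n}-W_{t_{n+1}})/\sqrt\delta\big).
\]

\begin{thm}\label{flow}
Let $D_0\in\cD$.
\begin{enumerate}
\item Equation \eqref{spde} has a solution on $\RR_+$, adapted to $W$. Any solution defined up to a stopping time, in particular a classical one, agrees with it up to that time.
\item Two solutions driven by $W$ satisfy $\EE[\mu(D_T\setminus D'_T)]\le\mu(D_0\setminus D_0')$ for every bounded stopping time $T$.
\item For every $t>0$, $\EE[\mu(D^{t/n}_n\triangle D_t)]\to0$ as $n\to\infty$.
\end{enumerate}
\end{thm}

The proof is a monotonicity argument in the spirit of \cite{KR}. A \emph{relaxed solution} is a pair $(u,\s)$, where $u$ is an adapted, weakly continuous process of $[0,1]$-valued functions, $\s$ is a progressive process of measures with $\s_t\ge|\n u_t|$ for a.e.\ $(t,\omega)$, and \eqref{weak} holds with $u$ in place of $\chi$. These constraints are convex. Taking $f=1$ shows that $\la u_t,1\ra$ is a bounded martingale and that $\EE\int\s_t(M)^2dt\le1$.

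\begin{lemma}\label{key}
Let $(u,\s)$ and $(u',\s')$ be relaxed solutions, started from indicator functions and defined up to a bounded stopping time $T$. Then $\EE\la u_T,u'_T\ra\ge\la u_0,u'_0\ra$. Moreover $\s=|\n u|$, and $u$ is the indicator of a solution.
\end{lemma}

\begin{proof}
Denote the action of $P_\e^*$ by a superscript $\e$. Then $du^\e=L^*u^\e dt+\s^\e dW$. Up to a martingale,
\[
d\la u^\e,u'^\e\ra=\int_M(\s^\e\s'^\e-\n u^\e\cdot\n u'^\e)\,d\mu\,dt .
\]
By \eqref{grad}, $\s^\e\ge e^{-K\e}|\n u^\e|$, so the drift is at least $-2K\e\|\n u^\e\|\,\|\n u'^\e\|$. By \eqref{revP}, this quantity is bounded and tends to $0$ with $\e$. The first claim follows.

Now take $u'=u$ and write $\s=|\n u|+\eta$ with $\eta\ge0$. The drift is then at least $\|\eta^\e\|^2-2K\e\|\n u^\e\|^2$, and $\|\eta^\e\|\ge\eta(M)$. Put
\[
z_t^\e=\la u_t,1\ra-\|u_t^\e\|^2\ \ge\ \la u_t,1-u_t\ra\ \ge\ 0 .
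\]
For every stopping time $T'\le T$,
\[
\EE\Big[z^\e_{T'}+\int_0^{T'}\eta_t(M)^2dt\Big]\le z_0^\e+2K\e\,\EE\int_0^T\|\n u_t^\e\|^2dt ,
\]
and the right side tends to $0$. Hence $\eta=0$ and $\sup_{t\le T}z_t^\e\to0$ in probability. So, almost surely, every $u_t$ is an indicator. Then $\|u_t\|^2=\la u_t,1\ra$ is continuous, and weak continuity becomes strong continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Since $\mu(D_T\setminus D_T')=V_T-\la\chi_T,\chi_T'\ra$ and $V$ is a martingale, Lemma~\ref{key} gives (2). Uniqueness follows.

For existence, put $g_n=\sqrt\delta\,\Phi^{-1}(P_\delta^*\un_{D_n^\delta})$, so that $D^\delta_{n+1}=\{g_n+W_{t_{n+1}}-W_{t_n}>0\}$. For $t\in[t_n,t_{n+1})$ define
\[
G_t=\frac{g_n+W_t-W_{t_n}}{\sqrt{t_{n+1}-t}},\qquad u_t^\delta=\Phi(G_t),\qquad \s_t^\delta=\frac{\varphi(G_t)}{\sqrt{t_{n+1}-t}} .
\]
On this interval $u_t^\delta$ is the conditional expectation of $\un_{D^\delta_{n+1}}$, and $du^\delta=\s^\delta dW$. (The same martingale appears in the Brownian proof of Gaussian isoperimetry \cite{BM}.) Therefore
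\begin{equation}\label{scheme}
\la u_t^\delta,f\ra=\la\chi_0,f\ra+\sum_{t_n\le t}\la\un_{D_n^\delta},P_\delta f-f\ra+\int_0^t\la\s_s^\delta,f\ra\,dW_s .
\end{equation}
Taking $f=1$ gives $\EE\int_0^\infty\s^\delta_t(M)^2dt\le1$. For $s\in[t_n,t_{n+1})$ we have
\[
\la u_s^\delta-\un_{D_n^\delta},Lf\ra=O(\delta)+\int_{t_n}^s\la\s_r^\delta,Lf\ra\,dW_r .
\]
So the sum in \eqref{scheme} differs from $\int_0^t\la u_s^\delta,Lf\ra\,ds$ by $O(\sqrt\delta)$ in $L^2(\PP)$. Finally, \eqref{revI} says that $|\n g_n|\le e^{K\delta}$, whence
\begin{equation}\label{constraint}
|\n u^\delta_t|\le e^{K\delta}\s_t^\delta .
\end{equation}
If $D_n^\delta$ is $\emptyset$ or $M$, both sides vanish.

Let $\delta\to0$. Along a subsequence, for every $T$, $(u^\delta,\s^\delta)$ converges weakly in the $\SF^W$-progressive subspace of $L^2([0,T]\times\Omega;L^2\times H^{-d})$ to some $(u,\s)$. Equation \eqref{scheme} passes to the limit and provides a weakly continuous version of $u$. Inequality \eqref{constraint} says that $\la u^\delta,\dv\xi\ra\le e^{K\delta}\la\s^\delta,f\ra$ for smooth $\xi,f$ with $|\xi|\le f$, and this also passes to the limit. Thus $(u,\s)$ is a relaxed solution, and Lemma~\ref{key} gives (1).

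By uniqueness no subsequence is needed. Evaluating \eqref{scheme} at $t-$ with $\delta=t/n$ shows that $\un_{D_n^{t/n}}\to\chi_t$ weakly in $L^2(\PP\otimes\mu)$. All these functions have squared norm $V_0$, so the convergence is strong.
\end{proof}

By (2), the solution preserves inclusions. It also depends continuously on $D_0$, uniformly in time, in probability. With uniqueness, this makes it a strong Markov process, absorbed at $\emptyset$ and at $M$. By conditioning, Theorem~\ref{flow} also applies to a solution started at time $s$ from an $\SF_s$-measurable set.

Let $\mathrm{gap}(D',D)$ denote the distance between $\supp\un_{D'}$ and $\supp\un_{M\setminus D}$.

\begin{prop}\label{gap}
Two solutions driven by $W$ satisfy, almost surely for all $t$,
\[
\mathrm{gap}(D_t',D_t)\ge e^{-Kt}\,\mathrm{gap}(D'_0,D_0).
\]
If $\mu(\partial D_0)=0$, then $\mu(\partial D_t)=0$ for all $t$. So $D_t$ is represented both by the compact set $\supp\chi_t$ and by the open set $\{\rho_t>0\}$.
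\end{prop}

\begin{proof}
Let $\mathrm{gap}(D_0',D_0)\ge r$ and $\dist(x,y)<re^{-K\delta}$. The parallel coupling of Appendix~\ref{appA} gives $P_\delta^*\un_{D_0'}(x)\le P_\delta^*\un_{D_0}(y)$. So $x\in D_1'^{\delta}$ implies $y\in D_1^\delta$: one step of the scheme multiplies the gap by at least $e^{-K\delta}$. The condition $\mathrm{gap}\ge r$ is closed in $\cD\times\cD$. The first claim now follows from Theorem~\ref{flow}(3) and continuity in time.

If $\mu(\partial D_0)=0$, the sets $\{\rho_0>a\}$ increase to $D_0$ as $a\downarrow0$. The solutions started from them converge to $D_t$ and lie in $\{\rho_t\ge ae^{-Kt}\}$. Thus $D_t=\{\rho_t>0\}$ in $\cD$. The same argument applies to $M\setminus D_t$, which solves \eqref{spde} with $-W$.
\end{proof}

For $D_0\in\cD_+$, define $\QQ=(V_\infty/V_0)\,\PP$ on Wiener space. The \textbf{dual process} is $D$ under $\QQ$. It is a strong Markov process in $\cD_+$, with semigroup $Q_tF(D_0)=\EE_\PP[V_tF(D_t)]/V_0$, and its law depends continuously on $D_0$. Taking expectations in \eqref{weak} gives $Q_t\Lambda=\Lambda P_t$. By Girsanov's theorem,
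\begin{equation}\label{girs}
W_t=\widetilde W_t+\int_0^t\bar\s_s\,ds,\qquad \bar\s_s=\s_s(M)/V_s,
\end{equation}
with $\widetilde W$ a $\QQ$-Brownian motion. So, while it is classical, $D$ is the dual process of \cite{CM,ACM}.

\section{Intertwined dual processes: couplings with a given correlation}

A \emph{predictable field} is a function of $(t,W,x)$ that is measurable for the product of the $\SF^W$-predictable $\s$-field and the Borel $\s$-field of $M$. A predictable vector field $v$ with $|v|\le1$ is \emph{admissible} if
\[
\EE_\PP\int_0^T|\dv(\chi_tv_t)|(M)\,dt<\infty\qquad\text{for all }T .
\]
We associate with it the signed measures
\[
m_t=\s_t+\dv(\chi_tv_t).
\]
Fix an isometric embedding $\iota:M\to\RR^N$. For an $L$-diffusion $X$, let $\widehat X$ be the martingale part of $\iota(X)$.

\begin{thm}\label{coupling}
Let $D_0\in\cD_+$ and let $v$ be admissible. On some filtered space there are continuous adapted processes $X,W,B$, indexed by $\RR_+$, such that $W$ has law $\QQ$ and the following holds.
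\begin{enumerate}
\item $X$ is an $L$-diffusion, and $\cL(X_T|\SF_T^W)=\Lambda(D_T,\cdot)$ for every bounded $\SF^W$-stopping time $T$. In particular $X$ is intertwined with the dual process $D$ driven by $W$.
\item $B$ is a Brownian motion, and $d[\widehat X,B]_t=v_t(X_t)\,dt$.
\item $A=W-B$ has integrable variation on bounded intervals. Its increasing and decreasing parts satisfy, for every predictable field $\psi\ge0$,
\begin{equation}\label{revuz}
\EE\int_0^T\psi_t(X_t)\,dA_t^\pm=\EE\int_0^T\la m_t^\pm,\psi_t\ra\,\frac{dt}{V_t}.
\end{equation}
\end{enumerate}
\end{thm}

Formula \eqref{revuz} is a Revuz formula: it expresses that $A$ is a local time of $X$ on the moving measure $m$. The choice $v=0$ gives the \textbf{free coupling}. There $B$ is independent of $X$, and $A$ is nondecreasing and grows only when $X_t\in\partial D_t$.

As in \cite{ACM}, we regularize and take a limit in law along couplings in which the law of the dual is fixed. The difference is that we smooth $\chi_t$ itself, so no regularity of $\partial D_t$ is needed.

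\begin{proof}
\emph{Step 1: regularized couplings.} Fix $\e\in(0,1)$ and $c=e^{-(K+1)\e}$. With $\vec P^*_\e$ as in Appendix~\ref{appA}, set, while $V_t>0$,
\[
p_t=P_\e^*\chi_t,\qquad v^\e_t=\frac{c\,\vec P_\e^*(\chi_tv_t)}{p_t},\qquad m_t^\e=\s_t+c\dv(\chi_tv_t),\qquad H_t=\frac{P_\e^*m_t^\e}{p_t}.
\]
By \eqref{vec},
\begin{equation}\label{Hp}
|v^\e|\le e^{-\e},\qquad H_tp_t-\dv(p_tv_t^\e)=P_\e^*\s_t .
\end{equation}
The kernel of $P_\e^*$ is smooth and positive. So for each $j$ we have $\|v_t^\e\|_{C^j}\le C$ and $\|H_t\|_{C^j}\le C(1+\bar\s_t)$, with $C=C(\e,j)$. Let $T_n=n\wedge\inf\{t:\int_0^t\bar\s_s^2ds\ge n\}$. Then $V>0$ on $[0,T_n]$, because $dV=V\bar\s\,dW$. Also $T_n\to\infty$ under $\QQ$.

Under $\PP$, take $X_0$ with density $p_0/V_0$ and an $N$-dimensional Brownian motion $\beta'$, independent of each other and of $W$. Let $\Pi(x)$ be the orthogonal projection onto $T_xM$. Up to $T_n$, solve the It\^o system
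\begin{align*}
dB_t&=dW_t-H_t(X_t)\,dt,\\
d\beta_t&=v_t^\e(X_t)\,dB_t+(I-v_t^\e\otimes v_t^\e)^{1/2}(X_t)\,d\beta'_t,\\
dX_t&=\Pi(X_t)\,d\beta_t+(L\iota)(X_t)\,dt .
\end{align*}
Its coefficients are Lipschitz in $x$, with constants that are square integrable in time. The last equation is the usual extrinsic equation of the $L$-diffusion, and it keeps $X$ on $M$.

Let $Z$ be the stochastic exponential of $\int H_t(X_t)\,dW_t$. By Novikov's criterion, $Z_{T_n}\PP$ is a probability. Under it, up to $T_n$, both $B$ and $\beta$ are Brownian motions. Hence $X$ is an $L$-diffusion and $d[\widehat X,B]=v^\e(X)\,dt$.

Apply It\^o's formula to $Z_tf(X_t)$ and condition on $W$. Up to $T_n$, the measures $\pi_t(f)=\EE_\PP[Z_tf(X_t)|\SF_t^W]$ solve the Zakai equation
\begin{equation}\label{zakai}
d\pi_t(f)=\pi_t(Lf)\,dt+\pi_t(H_tf+v_t^\e\cdot\n f)\,dW_t .
\end{equation}
By \eqref{weak} and \eqref{Hp}, so does $p_t/V_0$. Lemma~\ref{uniq} gives $\pi_t=p_t/V_0$, and in particular $\pi_t(1)=V_t/V_0$. So under $Z_{T_n}\PP$ the path of $W$ stopped at $T_n$ has the same law as under $\QQ$. These probabilities are consistent, and therefore define a process $(X^\e,W^\e,B^\e)$ on $\RR_+$. The law of $W^\e$ is $\QQ$, and given $W^\e_{[0,t]}$ the point $X_t^\e$ has density $p_t/V_t$.

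\emph{Step 2: the limit.} Each of the three components is tight. By Skorokhod's theorem we may assume that $(X^\e,W^\e,B^\e)\to(X,W,B)$ almost surely along a sequence $\e\to0$. We use the filtration of the limit. The martingale problems of $X^\e$ and $B^\e$ pass to the limit. We have $v^\e\to v$ in measure on $\{\chi=1\}$, so Lemma~\ref{limit} gives (2). It also gives (1) at deterministic times. Approximating $T$ from above by discrete stopping times extends (1) to stopping times.

\emph{Step 3: the drift.} We have $W^\e-B^\e=\int H_t(X_t^\e)\,dt$. Let $\psi\ge0$ be a bounded predictable field, continuous in $(t,x)$. Then
\[
\EE\int_0^T(\psi_t|H_t|)(X_t^\e)\,dt\le\frac1{V_0}\EE_\PP\int_0^T\la|m_t^\e|,P_\e\psi_t\ra\,dt .
\]
Use Lemma~\ref{limit}(1), the lower semicontinuity of the variation and Fatou's lemma on the left, and dominated convergence on the right. We obtain
\begin{equation}\label{dom}
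\EE\int_0^T\psi_t(X_t)\,|dA_t|\le\frac1{V_0}\EE_\PP\int_0^T\la|m_t|,\psi_t\ra\,dt=\EE\int_0^T\la|m_t|,\psi_t\ra\frac{dt}{V_t}.
\end{equation}
So $A$ has integrable variation. Both sides are finite measures in $\psi$, so \eqref{dom} extends to all predictable $\psi\ge0$.

Next let $f$ be smooth, let $\eta$ be a bounded simple $\SF^W$-predictable process, and put $Y=\int\eta\,dW$. It\^o's formula gives
\[
\EE[Y_Tf(X_T)]=\EE\int_0^T(Y_tLf+\eta_t\,v_t\cdot\n f)(X_t)\,dt+\EE\int_0^T\eta_tf(X_t)\,dA_t .
\]
By (1) and \eqref{weak}, the left side also equals
\[
\frac1{V_0}\EE_\PP[Y_T\la\chi_T,f\ra]=\frac1{V_0}\EE_\PP\int_0^T\big(Y_t\la\chi_t,Lf\ra+\eta_t\la\s_t,f\ra\big)\,dt .
\]
Comparing the two expressions, and using (1) again, we find
\[
\EE\int_0^T\psi_t(X_t)\,dA_t=\EE\int_0^T\la m_t,\psi_t\ra\frac{dt}{V_t}
\]
for $\psi=\eta f$, hence for all bounded predictable $\psi$. By minimality of the Jordan decomposition, the left side of \eqref{revuz} is at least the right side, for each sign. By \eqref{dom} there is equality.
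\end{proof}

\section{Intertwined dual processes: a global Pitman theorem}

We now take $v=\kappa\n\rho$ with $\kappa\in[-1,1]$. The values $\kappa=-1,0,1$ correspond to the synchronous, free and mirror couplings. Admissibility is not automatic: for a rough set, the Laplacian comparison theorem gives only $\Delta_\mu\rho\le C/\rho$, and $1/\rho$ is not integrable.

\begin{thm}\label{pitman}
Let $D_0$ be a domain with Lipschitz boundary. Then for every $T$,
\[
\EE_\PP\int_0^T|\Delta_\mu\rho_t|(M)\,dt<\infty .
\]
So Theorem~\ref{coupling} applies to $v=\kappa\n\rho$, with $m=\s+\kappa\Delta_\mu\rho$. For $\kappa=\pm1$, the dual process is driven up to the covering time by
\begin{equation}\label{sync}
dW_t=\kappa\n\rho_t(X_t)\cdot d\widehat X_t+dA_t .
\end{equation}
\end{thm}

\begin{proof}
For $t<\tau$ we have $|\n\rho_t|=\chi_t$ almost everywhere, by Proposition~\ref{gap}. For $t\ge\tau$, $\rho_t$ is constant. If $\kappa=\pm1$, the martingale $B-\kappa\int\n\rho(X)\cdot d\widehat X$ therefore has zero bracket before $\tau$. So \eqref{sync} follows from the estimate, which we prove under $\PP$.

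\emph{Step 1: $\rho$ is a supersolution.} For $0<a<R$, let $(D_t^{s,a})_{t\ge s}$ be the solution started at time $s$ from $\{\rho_s>a\}$. These sets decrease with $a$. Put $w_t^s=\int_0^R\un_{D_t^{s,a}}\,da$, so that $w_s^s=\rho_s$. Apply Proposition~\ref{gap} to the pairs $(D^{s,a},D)$ and $(D^{s,a'},D^{s,a})$ with $a'>a$. This shows that $w_t^s$ is Lipschitz, with
\begin{equation}\label{w}
w_t^s\le e^{K(t-s)}\rho_t,\qquad|\n w_t^s|\le e^{K(t-s)}\chi_t .
\end{equation}
Integrating \eqref{weak} in $a$ and using the coarea formula, we get $dw^s=L^*w^sdt+|\n w^s|\,dW$. Hence $\EE\la w_t^s,1\ra=\EE\la\rho_s,1\ra$, and the function $t\mapsto e^{Kt}\EE\la\rho_t,1\ra$ is nondecreasing.

Let $y_t^n=e^{Ks}w_t^s$, where $s=2^{-n}\lfloor2^nt\rfloor$. Then $y_t^n\le e^{Kt}\rho_t$, with equality on the grid. So $y^n$ solves the equation of $w^s$ between grid times, and jumps upwards at these times. The expected total mass of its jumps before $T$ is at most $Re^{KT}$. At each continuity point $t$ of the monotone function above, $y_t^n\to e^{Kt}\rho_t$ in $L^1(\PP\otimes\mu)$. On $\{t<\tau\}$, the second bound in \eqref{w} and the lower semicontinuity of total variation then force $|\n y_t^n|\to e^{Kt}\chi_t$ in $L^1$.

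In the limit we obtain a random measure $k\ge0$ on $(0,\tau)\times M$, whose mass before time $T$ has expectation at most $Re^{KT}$, such that in the sense of distributions
\[
\partial_t(e^{Kt}\rho)=e^{Kt}L^*\rho+\partial_t\int_0^te^{Ks}\chi_s\,dW_s+k .
\]
The function $w^0$ is continuous in $(t,x)$, so $O=\{(t,x):0<t<\tau,\ w^0_t(x)>0\}$ is open. Its time sections agree with $D_t$ almost everywhere, by the proof of Proposition~\ref{gap}. By \eqref{w}, $\rho$ is locally bounded away from $0$ on $O$. Since $\chi=1$ there,
\begin{equation}\label{super}
\partial_t(\rho-W)=L^*\rho-K\rho+e^{-Kt}k\qquad\text{on }O .
\end{equation}

\emph{Step 2: rays.} Fix $t<\tau$ and drop it from the notation. By compactness, $(M,\mu)$ satisfies a curvature-dimension condition $CD(-C,d+1)$. We apply Klartag's needle decomposition \cite[Theorem 1.4]{Kl} to $\rho$. Up to a null set, which contains their endpoints, $\{\rho>0\}$ is a disjoint union of open geodesic segments $\gamma_\alpha:(0,\ell_\alpha)\to M$ with $\rho(\gamma_\alpha(s))=s$. On this set,
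\[
\mu=\int(\gamma_\alpha)_*\big(J_\alpha(s)\,ds\big)\,\lambda(d\alpha)
\]
for some measure $\lambda$. The densities $J_\alpha$ are smooth and positive, and $j=J_\alpha'/J_\alpha$ satisfies $j'\le C-j^2/d$. Since $\ell_\alpha\le R$, it follows that $j(s)\le C_1/s$, with $C_1$ depending only on $(M,\mu)$.

Integrate by parts along the rays, as in \cite{CaM}. In $\{\rho>0\}$, the distribution $\Delta_\mu\rho$ equals $j\mu$ minus a nonnegative measure carried by the far endpoints. On the whole of $M$,
\begin{equation}\label{TV}
|\Delta_\mu\rho|(M)\le2\int\Big(J_\alpha(0+)+\int_0^{\ell_\alpha}j^+J_\alpha\,ds\Big)\lambda(d\alpha),
\end{equation}
because twice the bracket is the total variation of $J_\alpha\un_{(0,\ell_\alpha)}$.

\emph{Step 3: the time derivative is constant along rays.} On compact subsets of $O$, $\Delta_\mu\rho_t$ is bounded above and $\rho_t$ is $1$-Lipschitz. So the right side of \eqref{super} is a locally finite measure. We use the slicing theorem \cite[Section 3.11]{AFP}. For a.e.\ $(t,x)\in O$, the map $t'\mapsto\rho_{t'}(x)-W_{t'}$ has an approximate derivative $q_t(x)$ at $t'=t$, equal to the density of the absolutely continuous part of that measure. Now $L^*-\frac12\Delta_\mu$ is a bounded vector field. So for some constant $C_0$, the function $G=2q+C_0$ satisfies
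\begin{equation}\label{G}
0\le G-j\le2k^{\rm ac}+2C_0 ,
\end{equation}
where $k^{\rm ac}$ is the density of the absolutely continuous part of $k$.

Let $x,y$ be two such points on one ray of $\rho_t$, with $\rho_t(x)>\rho_t(y)$. The function $t'\mapsto\rho_{t'}(x)-\rho_{t'}(y)$ is at most $\dist(x,y)$, with equality at $t'=t$. Hence $q_t(x)=q_t(y)$. So for a.e.\ $t$, the function $G$ is a.e.\ constant on $\lambda$-almost every ray.

\emph{Step 4: conclusion.} Consider such a ray. If $G\le0$, then $j^+=0$. Suppose $G>0$. For $s\le2C_1/G$ we have $j^+\le G$, and hence $J_\alpha(s)\le e^{2C_1}J_\alpha(0+)$. For $s\ge2C_1/G$ we have $j\le G/2$, and hence $j^+\le G-j$. In all cases
\[
\int_0^{\ell_\alpha}j^+J_\alpha\,ds\le2C_1e^{2C_1}J_\alpha(0+)+\int_0^{\ell_\alpha}(G-j)J_\alpha\,ds .
\]
By \eqref{G} and the bound on $k$, the last term is integrable for $\lambda\otimes dt\otimes\PP$ on $\{t<T\wedge\tau\}$. For the other term, Fatou's lemma gives
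\[
\int J_\alpha(0+)\,\lambda(d\alpha)\le\liminf_{n\to\infty}n\,\mu(0<\rho_t<1/n).
\]
By Proposition~\ref{gap}, $\{0<\rho_t<ae^{-Kt}\}\subset D_t\setminus D_t^{0,a}$. The expected measure of the last set is $\mu(0<\rho_0\le a)$, which is $O(a)$ since $\partial D_0$ is Lipschitz. Fatou's lemma and \eqref{TV} complete the proof.
\end{proof}

We next identify $A$ while the flow is classical. Let $b=0$. Let $\zeta$ be a bounded stopping time up to which $D$ is a classical solution in one of the classes of \cite[Definition 2.1]{ACM}. This means that $\partial D_t$ is uniformly $C^{2+\alpha}$ and stays uniformly away from its inner and outer skeletons.

Let $r_t$ be the signed distance to $\partial D_t$, positive inside. Off the skeleton put $h_t=-\Delta r_t$. The \emph{regular skeleton} $S_t$ consists of the points of $D_t$ with exactly two minimizing segments to $\partial D_t$, neither of them focal. These segments meet $S_t$ at an angle $\theta_t$. The rest of the inner skeleton is the \emph{singular part} $\Sigma_t$. Define
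\[
dL_t^\partial=\lim_{a\downarrow0}\frac1a\un_{\{r_t(X_t)<a\}}dt,\qquad dL^S_t=\lim_{a\downarrow0}\frac1{2a}\un_{\{\dist(X_t,S_t)<a\}}dt .
\]
The second limit is taken locally on the open set of times where $X_t\notin\Sigma_t$, and $dL^S$ is zero elsewhere.

\begin{thm}\label{local}
For $\kappa\in[-1,1]$, the coupling constructed above with $v=\kappa\n\rho$ satisfies on $[0,\zeta]$
\begin{equation}\label{loc}
dA_t=(1+\kappa)\,dL_t^\partial-\kappa\big(h_t(X_t)\,dt+2\sin\theta_t(X_t)\,dL_t^S\big),
\end{equation}
the first term being absent when $\kappa=-1$.
\end{thm}

For $\kappa=-1,0,1$ these are the equations of Theorems 3.5, 4.1 and 4.3 of \cite{ACM}. The comparison with the It\^o--Tanaka formula below follows that paper. What is new is that \eqref{revuz} replaces the assumption that $X$ avoids $\Sigma$.

\begin{proof}
We use two facts from \cite{ACM}. First, locally in time, $\partial D_t$ is the parallel hypersurface, at a distance given by the increment of $W$, of a $C^{1+\alpha/2,2+\alpha}$ solution of a parabolic equation \cite[Appendix C]{ACM}. So $\tilde r_t=r_t-W_t$ is Lipschitz in $(t,x)$, and by parabolic regularity $\partial D_t$ is smooth for $t>0$. Second, \cite[Proposition A.1]{ACM} says that inside $D_t$ the measure $-\Delta r_t$ is $h_t\mu$ plus $2\sin\theta_t$ times the surface measure of $S_t$. So $m_t$ does not charge $\Sigma_t$. By \eqref{revuz}, $dA$ does not charge $\{t:X_t\in\Sigma_t\}$. Note also that $r_t(X_t)\ge0$ on $[0,\zeta]$, by continuity.

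\emph{Interior times.} Apply It\^o's formula to $(P_\e\tilde r_t)(X_t^\e)$. By Lemma~\ref{limit}, $\int_0^t\Delta P_\e r_s(X_s^\e)\,ds$ converges in probability to
\[
\Gamma_t=2\Big(\tilde r_t(X_t)-\tilde r_0(X_0)-\int_0^t\n r_s(X_s)\cdot d\widehat X_s-\int_0^t\partial_s\tilde r_s(X_s)\,ds\Big).
\]
Fix $a>0$. On $\{r_t\ge a\}$, the functions $1-p_t$, $P_\e\s_t$ and $\Delta P_\e(\rho_t-r_t)$ are $O(e^{-c_a/\e})$, by off-diagonal heat kernel bounds. So $H_t-c\kappa\Delta P_\e r_t\to0$ uniformly there. Since $r$ is continuous in $(t,x)$, we get $dA=\kappa\,d\Gamma$ on $\{t:r_t(X_t)>0\}$.

Near a point $(t,x)$ with $r_t(x)>0$ and $x\notin\Sigma_t$, we use the implicit function theorem. It shows that $\tilde r$ is either a $C^{1,2}$ function, or the minimum of two such functions $\tilde r^1,\tilde r^2$ with $|\n(\tilde r^1-\tilde r^2)|=2\sin\theta$ on $S$. The local time at $0$ of $(\tilde r^1-\tilde r^2)(X)$ is then $\int2\sin\theta\,dL^S$. It\^o's and Tanaka's formulas give
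\[
d\Gamma_t=-h_t(X_t)\,dt-2\sin\theta_t(X_t)\,dL_t^S
\]
at these times.

\emph{Boundary times.} Near $0$, the nonnegative process $Y_t=r_t(X_t)$ satisfies
\[
dY=\n r(X)\cdot d\widehat X+dB+dA+O(1)\,dt,\qquad d[Y]=2(1+\kappa)\,dt .
\]
Its zero set has Lebesgue measure zero, by Theorem~\ref{coupling}(1). By \cite[Chapter VI, \S1]{RY}, $\int\un_{\{Y=0\}}dA$ is half the right local time of $Y$ at $0$. This equals $(1+\kappa)L^\partial$.
\end{proof}

\begin{remark}\label{noncompact}
The classes of \cite[Definition 2.1]{ACM} involve only a bounded region of the manifold, and such a region embeds isometrically in a closed manifold. So Theorems 3.5 and 4.3 of \cite{ACM}, with $L^S$ read as above, hold on every complete manifold without Assumption~3.1.
\end{remark}

\section{Strong stationary times}

Let $\mathcal R$ be a Bessel process of dimension $3$ started at $0$, let $T_1$ be its hitting time of $1$, and put
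\[
\tau_\cI=\int_0^{T_1}\frac{da}{\cI(\mathcal R_a)^2}.
\]
The Green function of $\mathcal R$ killed at $T_1$ is $2v(1-v)$. So $\EE[\tau_\cI]$ is the right side of \eqref{mean}. It is finite because $\cI(v)\ge c\min(v,1-v)^{1-1/d}$ on a closed manifold.

\begin{thm}\label{sst}
For every $x\in M$ there are an $L$-diffusion $X$ started at $x$ and a Markov process $(D_t)_{t>0}$ with semigroup $(Q_t)$ that are intertwined at positive times, with $\Lambda(D_t,\cdot)\to\delta_x$ in probability as $t\downarrow0$.

For this pair, and for all the couplings of Theorem~\ref{coupling}, the covering time $\tau$ is a strong stationary time, and it is stochastically smaller than $\tau_\cI$. In particular \eqref{mean} holds.
\end{thm}

\begin{proof}
First let $D_0\in\cD_+$. By \eqref{weak} and \eqref{girs},
\[
dV_t=\s_t(M)\,d\widetilde W_t+\frac{\s_t(M)^2}{V_t}\,dt .
\]
So, as found in \cite{CM} for classical solutions, $V_t=\mathcal R'_{a(t)}$. Here $a(t)=\int_0^t\s_s(M)^2ds$, and $\mathcal R'$ is a Bessel-3 process started at $V_0$, which we realize as $\mathcal R$ after its first visit to $V_0$. Since $\s_t(M)\ge\cI(V_t)$, for measurable $f\ge0$ we have
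\begin{equation}\label{occ}
\int_0^\tau f(V_t)\,dt\le\int_0^{T_1}\frac{f(\mathcal R_a)}{\cI(\mathcal R_a)^2}\,da .
\end{equation}
Taking $f=1$ gives $\tau\le\tau_\cI$. In particular $\QQ=\PP[\,\cdot\,|\,\tau<\infty]$.

Now let $(X^n,D^n)$ be free couplings started from the balls $B(x,1/n)$. The set
\[
\mathcal K_\ell=\{D:\mu(D)\ge1/\ell,\ |\n\un_D|(M)\le\ell\}
\]
is compact in $\cD_+$. We have $\EE[a(\infty)]\le\EE[T_1]\le1$. Together with \eqref{occ}, this bounds the mean time spent by $D^n$ outside $\mathcal K_\ell$ by
\[
\ell^{-2}+2\int_0^{1/\ell}v\,\cI(v)^{-2}dv .
\]
This bound does not depend on $n$ and tends to $0$ as $\ell\to\infty$. So, given $t_0>0$, for large $\ell$ the process $D^n$ enters $\mathcal K_\ell$ before $t_0$ with probability close to $1$. The laws of the dual processes started in $\mathcal K_\ell$ form a compact family. By the strong Markov property, the laws of $(D_t^n)_{t\ge t_0}$ are tight in $C([t_0,\infty),\cD_+)$.

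Let $(X,D)$ be a limit point of $(X^n,D^n)$ in $C(\RR_+,M)\times C((0,\infty),\cD_+)$. The kernels $Q_t$ and $\Lambda$ map bounded continuous functions to bounded continuous functions. So the Markov property of $D$, the martingale problem of $X$ in the joint filtration and the intertwining all pass to the limit. Moreover
\[
\EE\int\dist(x,y)\,\Lambda(D_t,dy)=\EE[\dist(x,X_t)]\longrightarrow0\qquad(t\downarrow0).
\]
The event $\{\tau\le t\}=\{V_t=1\}$ is closed, so $\PP[\tau\le t]\ge\PP[\tau_\cI\le t]$.

In all cases, the intertwining at $\tau\wedge t$ gives $\cL(X_\tau|\SF_\tau^D)=\Lambda(M,\cdot)=\mu$ on $\{\tau\le t\}$. Letting $t\to\infty$ shows that $\tau$ is a strong stationary time.
\end{proof}

Let $b=0$ and $\Ric\ge d-1$. The L\'evy--Gromov inequality \cite[Appendix C]{Gr} states that $\cI\ge\cI_{\mathbb S^d}$. Hence $\tau$ is stochastically smaller than $\tau_{\cI_{\mathbb S^d}}$. On $\mathbb S^d$, the dual started from a point consists of balls, which are isoperimetric, so there is equality in \eqref{occ}. Thus $\tau_{\cI_{\mathbb S^d}}$ has the law of the covering time of the sphere studied in \cite{ACM3,BC}, where time runs twice as fast. That time is known to be sharp \cite[Section 3.1]{BC}, so the comparison cannot be improved. This is the kind of estimate under Ricci bounds asked for in the introduction of \cite{ACM}.

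\section{An example: Brownian motion can hit the singular skeleton}

Assumption 3.1 of \cite{ACM} requires in particular that Brownian motion almost surely never hits $\Sigma_t$. Conjecture 3.2 there asserts that the assumption always holds.

\begin{prop}\label{counter}
There are a smooth complete surface and a smooth compact domain $D_0$ with the following property. Any Brownian motion started uniformly in $D_0$, however it is coupled with the dual process, hits $\Sigma_t$ with positive probability while the dual is still classical.
\end{prop}

\begin{proof}
Let $\mathcal C\subset[0,1]$ be the triadic Cantor set. Choose a smooth $\pi$-periodic function $a\ge0$ that vanishes exactly on $\mathcal C+\pi\mathbb Z$. On each gap of length $3^{-n}$, take $a$ to be $e^{-n^2}$ times a fixed bump function rescaled to that gap. This is compatible with smoothness, since $3^{kn}e^{-n^2}\to0$ for every $k$. The closed curve $\gamma(\phi)=\int_0^\phi a(u)\,ie^{iu}du$ bounds a convex body in the plane. Outside this body, in the coordinates $\gamma(\phi)+se^{i\phi}$, the Euclidean metric is
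\[
ds^2+(s+a(\phi))^2d\phi^2,\qquad s>0 .
\]
Replace $s+a(\phi)$ by a smooth positive function that equals it for $s\le1$ and equals $1$ for $s\ge2$. Put $s=0$ on the body and $D_0=\{s\le4\}$.

The curves $s=\text{const}\ge2$ are geodesics. So, as long as $|W|\le1$, the flow is classical and $D_t=\{s\le4+W_t\}$. The normal geodesics $\phi=\text{const}$ minimize the distance to $\partial D_t$ up to $\gamma(\phi)$, and this point is focal when $a(\phi)=0$. Therefore $\Sigma_t$ contains the fixed compact set $E=\gamma(\mathcal C)$.

Two points of $\mathcal C$ whose expansions first differ at the $n$-th digit have images at distance at least $c\,3^{-n}e^{-n^2}$. For two independent samples of the Cantor measure, this happens with probability $2^{-n}$. So the image of that measure has finite logarithmic energy, and $E$ is not polar.

For planar Brownian motion, $\int\PP_y[E\text{ is hit before }t]\,dy$ is a positive, nondecreasing and subadditive function of $t$. It is therefore at least $ct$ for $t\le1$. Paths that also visit $\{s\ge1\}$ before $t$ contribute $O(e^{-c/t})$. So our Brownian motion hits $E$ before a small time $t$ with probability at least $c't$. The probability that $|W|$ reaches $1$ before $t$ is $O(e^{-c/t})$, which is smaller.
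\end{proof}

\appendix
\section{Semigroup estimates}\label{appA}

Choose $K\ge0$ such that $\frac12\Ric(\xi,\xi)-\n_\xi b\cdot\xi\ge-K|\xi|^2$ for all $\xi$, and likewise for $b^*$. We use two standard consequences \cite[Chapter 2]{Wa}.

First, \emph{parallel coupling}: $P_t^*(x,\cdot)$ and $P_t^*(y,\cdot)$ can be coupled at distance at most $e^{Kt}\dist(x,y)$ almost surely.

Second, damped parallel transport defines a semigroup $\vec P_t$ on vector fields, with a smooth kernel, such that $\n P_tf=\vec P_t\n f$ and $|\vec P_t\xi|\le e^{Kt}P_t|\xi|$. Its adjoint is strongly continuous on $L^2(\mu)$ and satisfies
\begin{equation}\label{vec}
\dv\vec P_t^*\xi=P_t^*\dv\xi,\qquad|\vec P_t^*\xi|\le e^{Kt}P_t^*|\xi| .
\end{equation}
Exchanging the roles of $L$ and $L^*$ gives
\begin{equation}\label{grad}
|\n P_t^*u|\le e^{Kt}P_t^*|\n u|
\end{equation}
for smooth $u$, and then by approximation for $u$ of bounded variation.

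For measurable $u$ with values in $[0,1]$, and $I=\varphi\circ\Phi^{-1}$, we also have
\begin{align}
t\,\|\n P_t^*u\|^2&\le e^{2Kt}\big(\|u\|^2-\|P_t^*u\|^2\big),\label{revP}\\
\sqrt t\,|\n P_t^*u|&\le e^{Kt}I(P_t^*u).\label{revI}
\end{align}
The second is the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL}. The usual proofs do not use reversibility. Indeed, put $u_s=P^*_{t-s}u$. By $II''=-1$, the Cauchy--Schwarz inequality and \eqref{grad}, both
\[
\partial_sP_s^*(u_s^2)=P_s^*|\n u_s|^2\quad\text{and}\quad-\partial_s\big(P_s^*I(u_s)\big)^2=P_s^*I(u_s)\;P_s^*\frac{|\n u_s|^2}{I(u_s)}
\]
are at least $e^{-2Ks}|\n P_t^*u|^2$. It remains to integrate over $s\in[0,t]$.

\section{Uniqueness for the filtering equation}

\begin{lemma}\label{uniq}
Up to $T_n$, equation \eqref{zakai} has at most one continuous adapted measure-valued solution with a given initial value.
\end{lemma}

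\begin{proof}
Let $\Xi=(1-\Delta_\mu)^{-d}$, and let $y$ be the image under $\Xi$ of the difference of two solutions. Measures belong to $H^{-d}$, so $y$ takes values in $H^2$. The commutators of $\Xi^{-1}$ with $L^*$ and with $v^\e\cdot\n$ are differential operators of order at most $2d$. Hence
\[
dy=(L^*y+E_1y)\,dt+(-v^\e\cdot\n y+E_2y)\,dW,
\]
where $E_1,E_2$ are operators on $L^2(\mu)$ of norm at most $C(1+\bar\s_t)$. We have $2\la L^*y,y\ra=-\|\n y\|^2$ and $|v^\e|\le e^{-\e}<1$. By Young's inequality, the drift of $\|y\|^2$ is at most $C'(1+\bar\s_t^2)\|y\|^2$. So $\|y_t\|^2\exp(-C'\int_0^t(1+\bar\s_s^2)\,ds)$ is a nonnegative local supermartingale started at $0$, and it vanishes.
\end{proof}

\section{Convergence in law with a fixed marginal}

The next lemma plays the role of \cite[Appendix G]{ACM}, but needs no continuity of the integrands. We keep the notation of Step~2 of the proof of Theorem~\ref{coupling}.

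\begin{lemma}\label{limit}
\begin{enumerate}
\item For every Borel map $F$ from Wiener space to a Polish space, $F(W^\e)\to F(W)$ in probability.
\item For every $t$, $\cL(X_t|W_{[0,t]})=\Lambda(D_t,\cdot)$.
\item Let $g^\e,g$ be uniformly bounded predictable fields, with $g^\e\to g$ in measure for $\chi_t\,d\mu\,dt\,d\QQ$. Then
\[
\EE\int_0^T|g_t^\e(W^\e,X_t^\e)-g_t(W,X_t)|^2dt\longrightarrow0 .
\]
For vector fields, the corresponding It\^o integrals against $\widehat X^\e$ converge to the integral against $\widehat X$, uniformly on $[0,T]$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
All the $W^\e$ have law $\QQ$, so (1) follows from Lusin's theorem. The law of $(W^\e_{\cdot\wedge t},X_t^\e)$ has density $P_\e^*\chi_t/V_t$ with respect to $\QQ\otimes\mu$. This density converges in $L^1$ to $\chi_t/V_t$, which gives (2).

For (3), choose a bounded continuous function $\tilde g$ of $(t,W_{\cdot\wedge t},x)$ that is close to $g$ in $L^2(V_t^{-1}\chi_t\,d\mu\,dt\,d\QQ)$. By the convergence of the densities, replacing $g^\e$ and $g$ by $\tilde g$ makes a small error in $L^2(dt\otimes\PP)$ for all small $\e$. By Doob's inequality, the error in the It\^o integrals is also small. For $\tilde g$, the first claim follows from almost sure convergence. The second follows from \cite[Theorem 2.2]{KP}, since the martingales $\widehat X^\e$ have uniformly Lipschitz brackets.
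\end{proof}

\end{document}
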